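\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathfrak E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Self-dual Hecke eigensystems of $GL_n$ deform\\ in every weight and every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a regular algebraic, essentially self-dual cuspidal representation of $GL_n$ over a totally real field $F$, with a self-dual refinement at $p$. We prove that its Hecke eigensystem lies in a $p$-adic family with a Zariski dense set of self-dual cuspidal points. There is no condition on the weight, the slope, the ramification or the Galois representation. Up to twist the family has dimension $\lfloor n/2\rfloor[F:\Q]$, unless $n$ is even and $\pi$ is orthogonal. In that case at most $[F:\Q]$ dimensions are lost, and for regular refinements we determine exactly how many.
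\end{abstract}

\section{INTRODUCTION}

Let $F$ be a totally real field of degree $d$, $p$ a prime, $n\ge2$ and $m=\lfloor n/2\rfloor$. Let $\pi$ be a regular algebraic cuspidal representation of $GL_n(\mathbb A_F)$ which is \emph{$\mu$-self-dual} for a Hecke character $\mu$, that is, $\pi\cong\pi^\vee\otimes\mu\circ\det$. A \emph{refinement} of $\pi$ is a character $\delta=(\delta_1,\dots,\delta_n)$ of the diagonal torus occurring in the normalized Jacquet module of $\pi_p$. It is \emph{self-dual} if $\delta_i\delta_{n+1-i}=\mu_p$ for all $i$. The pair $x=(\pi,\delta)$ is then an essentially self-dual finite slope cuspidal Hecke eigensystem.

One asks in how many variables $x$ moves in a \emph{self-dual classical family}, a $p$-adic family in which such pairs are Zariski dense (Definition \ref{family}). We keep $\mu$ fixed, so twisting is not counted, and the largest possible dimension is $md$. For even $n$, the Galois representation $\rho_\pi$ preserves an alternating or a symmetric form up to the multiplier attached to $\mu$, according to a sign at infinity (\S2.1). In the second case we call $(\pi,\mu)$ \emph{even orthogonal}.

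Ash, Pollack and Stevens \cite{APS} conjectured that on $GL_3/\Q$ only essentially self-dual eigensystems move in non-trivial classical families. Xiang \cite{X} established the converse direction for $GL_n/\Q$ by interpolating twisted Lefschetz numbers. His proof requires a sufficiently general regular weight and a non-critical slope \cite[\S7.1]{X}. It also requires a non-zero Lefschetz number at infinity, which excludes the even orthogonal case. We remove all these restrictions.

\begin{thm}\label{main}
Let $x=(\pi,\delta)$ be as above, with $\delta$ self-dual.
\begin{itemize}
\item[$(a)$] If $(\pi,\mu)$ is not even orthogonal, $x$ lies in a self-dual classical family of dimension $md$.
\item[$(b)$] If $(\pi,\mu)$ is even orthogonal, $x$ lies in such a family of dimension at least $(m-1)d$.
\end{itemize}
The family constructed lies in the eigenvariety of $GL_n$ whenever its dimension is $md$, and always when $F=\Q$.
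\end{thm}

For $n=2$ one may take for $\mu$ the central character, so we obtain:

\begin{cor}
Every essentially self-dual finite slope cuspidal Hecke eigensystem of $GL_n/F$, $n\geq 2$, moves in a classical cuspidal family which is not a family of twists.
\end{cor}

The loss of dimension in $(b)$ really occurs. Call $\delta$ \emph{regular} if at each $v\mid p$ its $n$ characters are distinct. In the even orthogonal case such a $\delta$ determines a Lagrangian subspace of $D_{dR,\tau}(\rho_\pi)$ for each $\tau:F\to\Qpb$. The middle step of the Hodge filtration is another one. Call $\tau$ \emph{odd} for $x$ if their intersection has odd dimension.

\begin{thm}\label{sharp}
Suppose that $(\pi,\mu)$ is even orthogonal and that $\delta$ is self-dual and regular. The largest dimension of a self-dual classical family through $x$ is exactly
\[md-\#\{\tau:\tau\text{ is odd for }x\}.\]
\end{thm}

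For example, let $F=\Q$ and let $\pi_p$ be unramified with distinct Satake parameters. Exchanging $\delta_m$ and $\delta_{m+1}$ changes the parity. So exactly half of the self-dual refinements move in dimension $m$, and the others only in dimension $m-1$. For $n=2$ this is the familiar fact that the critical refinement of a CM form lies in no CM family.

After \cite{X}, the closest work concerns symplectic $\pi$ over $\Q$. Families through non-critical points are constructed in \cite{BDGJW}. Barrera Salazar, Graham and Williams \cite{BGW} conjecture the dimension of the symplectic families through any refinement of an unramified $\pi_p$, and construct such families in regular weight and non-critical slope. Theorem \ref{main} provides a family of their predicted dimension through every self-dual refinement. Ta\"ibi \cite{T} deforms self-dual representations on definite symplectic and orthogonal groups, after base change and using Arthur's classification. We use neither that classification nor irreducibility of $\rho_\pi$. We do not treat refinements which are not self-dual, or the conjecture of \cite{APS} itself.

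The proof follows Urban's method \cite{U} of taking $p$-adic limits of positive distributions, and meets three difficulties. The first is that Lefschetz numbers do not see even orthogonal forms. We replace them by the twisted trace formula, with pseudo-coefficients as in \cite{CC}. Its non-elliptic terms are removed by a high power of $U_p$ together with a Hecke operator modelled on that of Lindenstrauss and Venkatesh \cite{LV} (\S4).

The second is that at a critical point Urban's alternating multiplicity formula gives only a family through some companion of $x$. We return to $x$ one wall at a time, by applying positivity to weights which stay at a fixed distance from that wall. For definite unitary groups a similar passage between companion points is made by other means in \cite{BHS}.

The third is that the family obtained might be endoscopic. Our wall inequality shows that an endoscopic family on the wrong side of a wall forces a cuspidal family on the other side, a phenomenon studied for $U(3)$ in \cite{Be}. This is enough to produce a cuspidal family through $x$ (\S\S5--6). Theorem \ref{sharp} is proved in \S7.

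\section{PRELIMINARY}

\subsection{Notation}
Fix $\Qpb\cong\C$ and let $\Sigma$ be the set of embeddings of $F$. Each $\tau\in\Sigma$ gives a real place and a place $v\mid p$; we write $\tau\mid v$. Put $F_p=F\otimes\Q_p$. Let $G=GL_n$, with upper triangular Borel subgroup $B$ and diagonal torus $T$. Let $\dot w$ be the antidiagonal matrix of determinant $1$ with alternating entries $\pm1$, and put $\theta(g)=\dot w\,{}^tg^{-1}\dot w^{-1}$ and $\tilde G=G\theta$. The involution $\theta$ fixes $\dot w$ and the standard Whittaker character $\psi$.

Let $T^+\subset T(F_p)$ consist of the elements whose entries have non-increasing valuations at each $v$. Put $t_0=\diag(p^{\beta_1},\dots,p^{\beta_n})$, where $\beta_{n+1-i}=-\beta_i$, and $\beta_i=10^{m+1-i}$ for $i\le m$.

We twist $\pi$ by a real power of $|\det|$ to make it unitary. Then $\mu$ has finite order, and by Clozel's purity lemma \cite{Cl}
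\[\pi_\tau\cong\pi(a_\tau):=D(a_{\tau,1})\times\dots\times D(a_{\tau,m})\ (\times\,\eta_\tau),\qquad a_{\tau,1}>\dots>a_{\tau,m}>0 .\]
Here $D(b)$ is the discrete series of $GL_2(\R)$ with infinitesimal character $(b,-b)$, and the character $\eta_\tau\in\{1,\mathrm{sgn}\}$ is present only for odd $n$. All $a_{\tau,i}$ lie in one class $\kappa+\Z$ with $\kappa\in\{0,\frac12\}$, and $\kappa=0$ for odd $n$. Put
\[\eps_0=-1\quad(n\text{ odd}),\qquad \eps_0=(-1)^{2\kappa}\mu_\tau(-1)\quad(n\text{ even}).\]
This does not depend on $\tau$ \cite{P}. The even orthogonal case is the case $\eps_0=1$ \cite{BCsign}.

Fix a finite set $S$ of places containing those above $p\infty$ and those where $\pi$, $\mu$ or $\psi$ ramifies. Choose $r\geq1$ such that $\mu_p$ and all $\delta_i$ are trivial on $1+p^r\mathcal O_{F_p}$, and let $K_p$ be the principal congruence subgroup of level $p^r$. For finite $v\in S$ prime to $p$, let $\mathcal C_v$ be the set of inertial classes in the supercuspidal support of $\pi_v$. Fix a prime $\mathfrak q\notin S$, of norm $q$. If $F=\Q$ we take $q\equiv1$ modulo an integer specified in \S4.

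We argue by induction on the rank. All definitions therefore apply, with the same $\kappa,\mu,\eta_\tau,S,r,\mathcal C_v,\mathfrak q$, to every smaller rank if $n$ is odd, and to every smaller even rank if $n$ is even. When $n$ is odd, the even ranks are even orthogonal.

\subsection{Weights and points}
Let $\mathcal A=(\kappa+\Z)^{\Sigma\times\{1,\dots,m\}}$, with the topology of congruences modulo all integers. Extend $a_\tau$ to an $n$-tuple by $a_{\tau,n+1-i}=-a_{\tau,i}$. For $i\le m$, the \emph{gap} $(\tau,i)$ of $a$ is $a_{\tau,i}-a_{\tau,i+1}$. We call $a$ \emph{dominant} if all gaps are positive.

Let $W=\prod_\tau W_\tau$, where $W_\tau$ is the group of signed permutations of $m$ letters. Let $s_{\tau,i}$ be the simple reflection which negates the gap $(\tau,i)$. Put $\sigma_\tau=s_{\tau,m}$, and $\sigma_J=\prod_{\tau\in J}\sigma_\tau$ for $J\subset\Sigma$. Define a character $\eps$ of $W$ by
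\[\eps(s_{\tau,i})=-1\quad(i<m),\qquad\eps(\sigma_\tau)=\eps_0 .\]
For an integral $\nu$ put $[\nu](t)=\prod_\tau\prod_{i\le m}\tau(t_i/t_{n+1-i})^{\nu_{\tau,i}}$. If $a$ is dominant and $s_{\tau,i}$ occurs in a reduced word for $w$, then
\begin{equation}\label{gap}
v_p\big([a-wa](t_0)\big)\ge a_{\tau,i}-a_{\tau,i+1}.
\end{equation}

Let $\mathbb T$ be the spherical Hecke algebra outside $S$. A \emph{point} is a triple $y=(\phi,\delta,a)$, where $\phi$ is a $\Qpb$-valued character of $\mathbb T$, $\delta$ is a self-dual character of $T(F_p)$ trivial on $T(F_p)\cap K_p$, and $a\in\mathcal A$. Its \emph{companions} are the points $wy=(\phi,\delta,wa)$. Put
\[\chi_y=\chi_n\,\delta\,[a-\kappa].\]
The character $\chi_n$ depends only on $n$ and $\kappa$. It is chosen so that for a refined cuspidal representation $\chi_y$ is the usual normalized system of $U_p$-eigenvalues of a fixed cohomological twist. The \emph{eigensystem} of $y$ is $(\phi,\chi_y)$ and its \emph{slope} is $v_p(\chi_y(t_0))$. Points converge when their weights converge and their eigensystems converge pointwise.

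For dominant $a$, let $\mathcal P(a)$ be the set of isobaric sums $\Pi=\pi_1\boxplus\dots\boxplus\pi_k$ of $\mu$-self-dual cuspidal representations such that $\Pi_\tau\cong\pi(a_\tau)$, $\Pi$ is unramified outside $S$, and the supercuspidal support of $\Pi_v$ lies in $\mathcal C_v$ for finite $v\in S$ prime to $p$. Such a $\Pi$ is generic and is determined by its character $\phi$ \cite{JS}. A point is \emph{classical} if it comes from some $\Pi\in\mathcal P(a)$ with refinement $\delta$.

Let $\alpha_1,\dots,\alpha_n$ be the Satake variables at $\mathfrak q$. If $F\ne\Q$, let $H_a$ be the Hecke operator with Satake transform $\prod_{i\neq j}(\alpha_i/\alpha_j-q)$. If $F=\Q$, multiply this by
\[\prod P_1(\alpha_i/\alpha_j)\prod P_2(\alpha_i\alpha_j/\alpha_k\alpha_l),\]
the products being over tuples of distinct indices. Here $P_1$ and $P_2$ are monic, with roots $q^{\pm2a_i}$ $(i\le m)$ and $q^{\pm2a_i\pm2a_j}$ $(i<j\le m)$ respectively. Call $y$ \emph{good} if $\phi(H_a)\ne0$. This condition is open and $W$-invariant. The point $x$ is good, because $q^{-1/2}<|\alpha_i|<q^{1/2}$ for $\pi$ \cite{JS}.

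\subsection{The eigenvariety}
We use two standard properties of cohomological cuspidal representations of a fixed level and of the eigenvariety $\E$ of overconvergent cohomology \cite{U,X0,H,JN}.
\begin{itemize}
\item[(E1)] For each $f\in\mathbb T$ the numbers $\phi(f)$ are $p$-adically bounded. For every refinement, self-dual or not, the normalized eigenvalues satisfy $v_p(\chi(t))\ge0$ for $t\in T^+$.
\item[(E2)] A refined cuspidal representation of slope $\le h$ gives a point of $\E$ once all its gaps are large in terms of $h$. Over a small neighbourhood of any weight, the points of $\E$ of slope $\le h$ lie in an affinoid which is finite over that neighbourhood.
\end{itemize}

\begin{defn}\label{family}
A \emph{self-dual classical family} through $x$ is an irreducible reduced affinoid $Z$ over a finite extension of $\Q_p$, with an $\mathcal O(Z)$-valued eigensystem, satisfying three conditions. It is finite over an affinoid open subset of the weight space of $T(\mathcal O_{F_p})$. Some point $z\in Z$ has the eigensystem of $x$. For every neighbourhood of $z$, its points coming from $\mu$-self-dual \emph{cuspidal} representations, with weight in $\mathcal A$ and self-dual refinement, are Zariski dense in $Z$.
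\end{defn}

\section{TWISTED ACTIONS ON LOCAL REPRESENTATIONS}

An irreducible generic $\mu_v$-self-dual representation $\Pi_v$ carries a unique involution $\Theta$ which fixes the Whittaker functional and satisfies $\Pi_v(g)\Theta=\mu_v(\det g)\,\Theta\,\Pi_v(\theta g)$. Twisted traces always refer to this $\Theta$. On the principal series induced from a self-dual character, the involution $(\Theta f)(g)=\mu_v(\det g)f(\theta g)$ fixes the Jacquet integral, so it has the same normalization.

\subsection{Finite places}

\begin{lem}\label{tame}
For finite $v\in S$ prime to $p$ there is $f_v\in C_c^\infty(\tilde G(F_v))$ whose twisted trace on $\Pi_v$ as above is $1$ if the supercuspidal support of $\Pi_v$ lies in $\mathcal C_v$, and $0$ otherwise.
\end{lem}

\begin{proof}
On a twisted representation of finite length, take the trace of the twisting operator on the $\psi$-coinvariants of the part supported in $\mathcal C_v$. This additive form is supported on finitely many Bernstein components. By Rodier's theorem, the coinvariants of a representation induced from a $\theta$-stable parabolic subgroup are those of the inducing representation. So the form is regular in unramified twists of inducing data. By the twisted Paley--Wiener theorem \cite{HL}, a form with these two properties is the twisted trace of a function.
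\end{proof}

For $v\mid p$ and a self-dual character $\delta$, let $M_\delta$ be the generalized $\delta$-eigenspace in the Jacquet module of $\Pi_v$. Put $e(\Pi_v,\delta)=\operatorname{tr}(\Theta\mid M_\delta)$.

\begin{lem}\label{jacquet}
If $M_\delta\ne0$, then $e(\Pi_v,\delta)$ is a positive integer.
\end{lem}

\begin{proof}
The unipotent parts of the $n$ diagonal uniformizers have logarithms $X_i$, which make $M_\delta$ a module over $A=\C[[X_1,\dots,X_n]]$. The dual of its cosocle is $\operatorname{Hom}(\Pi_v,\operatorname{Ind}\delta)$. This space has dimension one, because $\operatorname{Ind}\delta$ has only one generic constituent. The embedding commutes with $\Theta$, and $f\mapsto f(1)$ is $\Theta$-invariant. So $M_\delta$ has a $\Theta$-fixed generator. Thus $M_\delta=A/I$, with $\Theta$ induced by $X_i\mapsto-X_{n+1-i}$.

Let $(V,\mathcal N)$ be the Weil--Deligne representation of $\Pi_v$, and $Y$ the variety of complete flags of subrepresentations with successive quotients $\delta_i$. By \cite{KL}, after reduction to Iwahori level by \cite{BK}, $M_\delta\cong H_*(Y)$, with the $X_i$ acting by the Chern classes of the tautological line bundles. Since $\Pi_v$ is generic, $\mathcal N$ lies in the open orbit. So $Y$ is a general fibre of a proper map from a smooth variety, and it is smooth. As $M_\delta$ is cyclic, Poincar\'e duality shows that $Y$ is connected and $H^*(Y)=A/I$.

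Decompose $V$ according to cosets of $|\cdot|^{\Z}$. On a self-dual coset, all self-dual segments have lengths of the same parity. So $V$ has an invariant $\mu_v$-valued form which is symmetric or alternating on each self-dual coset and on each pair of dual cosets. Taking orthogonal flags defines an involution $\iota$ of $Y$, which acts on $H^*(Y)$ as $\Theta$ does. By the Lefschetz formula
\begin{equation}\label{euler}
e(\Pi_v,\delta)=\text{the Euler characteristic of }Y^\iota .
\end{equation}
The cohomology of $Y$ is algebraic, so $H^i(Y,\mathcal O)=0$ for $i>0$. The holomorphic Lefschetz formula then gives $Y^\iota\ne\emptyset$. Every component of $Y^\iota$ is a component of the fixed locus of a semisimple element in a Springer fibre for a product of classical groups. Such loci have no odd cohomology \cite[Theorem 3.9]{DLP}. So \eqref{euler} is positive.
\end{proof}

For a classical point $y$ coming from $\Pi=\pi_1\boxplus\dots\boxplus\pi_k$ we put
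\[c(y)=2^{1-k}\prod_{v\mid p}e(\Pi_v,\delta_v)>0,\]
and we put $c(y)=0$ at all other points. Let $c^0$ be the part of $c$ with $k=1$. Both functions take finitely many values.

\subsection{Real places}
Fix $\tau$ and omit it from the notation. Let $\mathcal X_a$ be the twisted character of $\pi(a)$, and $\mathcal D$ the twisted Weyl discriminant. For strongly regular $\gamma\in\tilde G(\R)$, list the eigenvalues of $\gamma^2$ as $z_1^{\pm1},\dots,z_m^{\pm1}$, together with $1$ if $n$ is odd.

\begin{lem}\label{real}
$(a)$ Near $\gamma$ in its twisted Cartan subgroup, $|\mathcal D|^{1/2}\mathcal X_a=\sum_{w\in W_\tau}c_wz^{wa}$, with constants $c_w$ independent of the dominant weight $a$.

$(b)$ If $\gamma$ is elliptic, then $\mathcal X_a(\gamma)=C(\gamma)\sum_w\eps(w)z^{wa-\kappa}$, with $C(\gamma)$ independent of $a$.
\end{lem}

\begin{proof}
We use Harish-Chandra's theory of invariant eigendistributions, extended to twisted characters in \cite{Bo}. Its differential equations give the expansion in $(a)$, with constants $c_w(a)$.

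Let $V_\nu$ be a $\theta$-stable irreducible algebraic representation, with $\theta$ fixing the highest weight vector. Its twisted character is a Laurent polynomial in $z$ whose extremal monomials $z^{w\nu}$ have coefficient $1$. The corresponding translation functor $\mathcal T$ sends $\pi(a)$ to $\pi(a+\nu)$. Comparing exponents gives $c_w(a+\nu)=c_w(a)$, provided $\mathcal T$ preserves the Whittaker normalization.

To check this, recall that Whittaker functionals on a representation $X$ with infinitesimal character $a$ are the $\mathfrak g$-maps from Kostant's simple Whittaker module to the dual of $X$. Translation preserves these simple modules \cite[Theorem 4.6]{Ko}. Adjunction therefore identifies the Whittaker functionals of $X$ and of $\mathcal TX$. By Schur's lemma, this identification commutes with $\Theta$ up to a sign independent of $X$ and $\mu$. Taking for $X$ a self-dual principal series shows that the sign is $+1$. This proves $(a)$.

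For $(b)$, view $\tilde G(\R)$ as the space of non-degenerate bilinear forms. An elliptic form is an orthogonal sum of planes, and of a line if $n$ is odd. Let $R(u)\in SO(2)^m$ be the rotation attached to $u\in(S^1)^m$. For even $n$, $\gamma$ is conjugate to $R(u)\theta'$, where $\theta'$ corresponds to the sum of $m$ standard symplectic planes. For odd $n$, it is conjugate to $\diag(R(u),\pm1)\theta'$, where $\theta'(g)={}^tg^{-1}$. In both cases $z_i=u_i^2$. Up to a locally constant factor, $|\mathcal D|^{1/2}$ is
\[\Delta=\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1})\prod_i(u_i^l-u_i^{-l}),\]
with $l=1$ for even $n$ and $l=2$ for odd $n$. All roots are imaginary, so $\Delta\mathcal X_a$ extends analytically to $(S^1)^m$. A single expansion $\sum c_wu^{2wa}$ therefore holds on the whole torus.

Exchanging two planes fixes $\mathcal X_a$ and negates $\Delta$. Now conjugate by $\diag(1,-1)$ in the $i$-th plane. For even $n$, this sends $u_i$ to $-u_i^{-1}$, fixes $\Delta$, and multiplies $\mathcal X_a$ by $\mu_\tau(-1)$. For odd $n$, it sends $u_i$ to $u_i^{-1}$, fixes $\mathcal X_a$, and negates $\Delta$. In both cases a sign change multiplies $c_w$ by $\eps_0$. Hence $c_w=\eps(w)c_1$.
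\end{proof}

\section{TWISTED TRACE FORMULA}

The factors of $\pi(a_\tau)$ are distinct and $\mu_\tau$-self-dual, so it is an elliptic representation of $\tilde G(\R)$. By \cite{DM} and \cite[\S\S6--7]{W} it has a cuspidal pseudo-coefficient. Its twisted trace is $1$ on $\pi(a_\tau)$ and $0$ on every other self-dual standard module. Let $f_a$ be the product of these functions over $\tau$. We use the following results.

\begin{itemize}
\item[(T1)] \cite[Th\'eor\`eme 7.2]{W}. Let $\tilde M$ be a twisted Levi subspace and $\gamma\in\tilde M(\R)$ a strongly regular element. The invariant weighted orbital integral $I_{\tilde M}(\gamma,\cdot)$ of the pseudo-coefficient vanishes unless $\gamma$ is elliptic in $\tilde M$. In that case it is $|\mathcal D(\gamma)|^{1/2}\,\overline{\mathcal X_{a_\tau}(\gamma)}$ times a factor depending only on $\tilde M$ and the centralizer of $\gamma$.
\item[(T2)] \cite[Theorem 7.1]{A}, \cite[\S3]{A2}, \cite[VI, X]{MW}. Suppose $f_{fin}$ has strongly regular support at $p$. The spectral side of the invariant twisted trace formula for $f_af_{fin}$ reduces to its discrete part. The geometric side is
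\[\sum_{\tilde M}\sum_\gamma b(\gamma)\,I_{\tilde M}(\gamma,f_a)\,O_\gamma(f_{fin,\tilde M}).\]
Here $\gamma$ runs over the strongly regular elliptic classes of $\tilde M(F)$, $f_{fin,\tilde M}$ is the constant term, $O_\gamma$ is the orbital integral on $\tilde M$, and $b(\gamma)$ depends only on $\tilde M$ and the centralizer of $\gamma$. If $F\ne\Q$, there are two cuspidal places and only $\tilde M=\tilde G$ contributes.
\end{itemize}
The character $\mu\circ\det$ is allowed in \cite{W,MW}. It can also be absorbed by passing to $GL_n\times GL_1$, as in \cite[\S7.2]{X}.

\begin{prop}\label{trace}
Let $f\in\mathbb T$ and $t'\in T^+$. For all large $N$, with $t=t't_0^N$, there is a bounded continuous function $a\mapsto I^\dagger(a,f,t)$ from $\mathcal A$ to $\Qpb$ such that, for every dominant $a$,
\begin{equation}\label{TF}
\sum_{y=(\phi,\delta,a)}c(y)\,\phi(H_af)\,\chi_y(t)=\sum_{w\in W}\eps(w)\,[a-wa](t)\,I^\dagger(wa,f,t).
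\end{equation}
\end{prop}

\begin{proof}
Use $H_af$ outside $S$, the functions of Lemma \ref{tame}, and the characteristic function of $K_ptK_p\theta$ at $p$. If $F=\Q$, the congruence imposed on $q$ is that diagonal matrices with entries in $q^{\Z}$ lie in principal congruence subgroups fixing the test functions at the finite places of $S$, in every rank.

For $\gamma\in K_ptK_p\theta$ we have $\gamma^2\in K_pt\theta(t)K_p$. So the eigenvalues of $\gamma^2$ have the same valuations as the $t_i/t_{n+1-i}$. These are distinct, and (T2) applies.

\emph{The spectral side.} Only representations with the regular infinitesimal character $a$ contribute. So the discrete part is a sum over representations induced from $k$ distinct $\mu$-self-dual discrete representations. The twisted Weyl element acts by $-1$ on a space of dimension $k-1$. Up to a common constant, the coefficient is therefore $2^{1-k}$.

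A residual factor has two Satake parameters with ratio $q$ \cite{MWres}, so $H_a$ kills it. If all factors are cuspidal, the Eisenstein series at $0$ realizes the induced representation and has a non-zero Whittaker coefficient. By its functional equation, the operator in the trace formula becomes $\varphi(g)\mapsto\mu(\det g)\varphi(\theta g)$. This fixes the Whittaker coefficient, so it is the product of the local $\Theta$.

By Casselman's theorem, the twisted trace at $p$ is $\sum_\delta e(\Pi_p,\delta)\delta(t)$ times a non-zero factor depending only on $t$. The sum is over self-dual $\delta$, since $\Theta$ permutes the other eigenspaces without fixed points. After rescaling, the spectral side is $\sum_yc(y)\phi(H_af)\delta(t)$.

\emph{The terms with $\tilde M\ne\tilde G$.} Here $F=\Q$ and
\[M=GL_{n_1}\times\dots\times GL_{n_k}\times GL_{n_0}\times GL_{n_k}\times\dots\times GL_{n_1}.\]
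By (T1) we may assume that $\gamma$ is elliptic over $\R$. Then $n_i\le2$ for $i\ge1$. The eigenvalues of the $i$-th block of $\gamma^2$ have a common complex absolute value $R_i$, and $R_0=1$.

Put $\zeta(u)=\diag(u1_{n_1},1,u^{-1}1_{n_1})$, and let $\mathcal Z$ be translation by $\zeta(q)$ at the place $q$. By the definition of $H_a$, we can write $f_{fin,\tilde M}=P_{n_1}(\mathcal Z)g$. Away from $p$, the support of $g$ is bounded independently of $a$ and $N$. At the finite places other than $q$, $g$ is invariant under $\zeta(q)$. We may thus substitute $\gamma\mapsto\zeta(q)^j\gamma$ in the sum over $\gamma$. This moves the difference operator $P_{n_1}$ from $g$ to the function $u\mapsto I_{\tilde M}(\zeta(u)\gamma,f_a)$, where it acts by dilations by $q^{\pm1}$.

Suppose $O_\gamma(g)\ne0$, and apply the product formula to the determinant of each block of $\gamma^2$. It shows that $\log R_i/\log p$ is $2N$ times one of the numbers $\pm\beta_j$ or $(\pm\beta_j\pm\beta_l)/2$, up to a bounded error. These numbers are non-zero and pairwise distinct, and different blocks use different indices. So for large $N$, independent of $a$, the element $\zeta(u)\gamma$ stays strongly regular on the bounded interval of $u$ involved.

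On that interval, (T1) and Lemma \ref{real}$(a)$ express the function as a combination of the $u^{\pm2a_j}$ if $n_1=1$, and of the $u^{\pm2a_j\pm2a_l}$ if $n_1=2$. The difference operator kills them all. So the term of $\tilde M$ vanishes.

\emph{The elliptic terms.} These involve a finite set of $\gamma$, independent of $a$. Order the eigenvalues of $\tau(\gamma^2)$ so that $u_{\tau,i}=\tau(t_i/t_{n+1-i})/z_{\tau,i}$ is a $p$-adic unit. By (T1) and Lemma \ref{real}$(b)$, the term of $\gamma$ is
\[C_\gamma(a)\sum_w\eps(w)\,[wa-\kappa](t)^{-1}\,u^{wa-\kappa}.\]
The coefficient $C_\gamma(a)$ depends on $a$ only through $H_a$. It is therefore a $W$-invariant polynomial in the $q^{\pm2a_{\tau,i}}$. Put $I^\dagger(a,f,t)=\chi_n(t)\sum_\gamma C_\gamma(a)u^{a-\kappa}$, and multiply the trace formula by $\chi_n(t)[a-\kappa](t)$.
\end{proof}

\section{TWISTED FINITE SLOPE MULTIPLICITIES}

\subsection{Decomposition into cuspidal blocks}
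A \emph{decomposition} $y=y_1\boxplus y_2$ consists of a splitting $\phi=\phi_1\boxplus\phi_2$ of the Satake parameters and, for each $v\mid p$, a partition of $\{1,\dots,n\}$ into two sets of the corresponding sizes, stable under $i\mapsto n+1-i$. The points $y_1,y_2$ are obtained by restricting $\delta_v$ and the $a_\tau$, $\tau\mid v$, to these sets. At most one of them has odd rank. If $y$ is good, so are $y_1$ and $y_2$.

We multiply functions on points of all ranks by
\[(fg)(y)=\sum_{y=y_1\boxplus y_2}f(y_1)g(y_2).\]
This product is commutative and associative. For the functions we use, $v_p(\chi_{y_j})$ is non-negative on $T^+$. The slopes of the $y_j$ are then bounded in terms of the slope of $y$, and the sums are finite. Below, \emph{large} always means large in terms of a bound for the slope.

Given a gap $(\tau,i)$, call the positions $i,i+1$ at the place below $\tau$ \emph{marked}. Let $c'$ be the part of $c$ coming from those $\Pi$ in which every cuspidal block has $a_{\tau,i}$ or $a_{\tau,i+1}$ in its infinitesimal character at $\tau$. Let $\sum'$ denote the sum over decompositions in which $y_1$ contains the marked positions and $y_2$ has positive rank.

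\begin{lem}\label{blocks}
Let $y$ have dominant weight.

$(a)$ Suppose that all gaps are large, or that $n$ is even and the gaps $(\tau,i)$ with $i<m$ are large. Then $1+\frac12c=\exp(\frac12c^0)$ at $y$.

$(b)$ If all gaps except $(\tau,i)$ are large, then $c(y)=c'(y)+\frac12\sum'c'(y_1)c(y_2)$.
\end{lem}

\begin{proof}
The refinements of $\Pi=\boxplus\pi_j$ at $v$ are the shuffles of refinements of the $\pi_j$. Write $\delta_v$ as such a shuffle, and suppose $\pi_j$ occupies $l_j$ of the first $l$ positions. Let $t^{(l)}=\diag(p1_l,1)$ at $v$. If $a^j$ and $\chi_j$ belong to $\pi_j$, then
\[v_p\chi_y(t^{(l)})=\sum_jv_p\chi_j(t^{(l_j)})+\sum_{\tau\mid v}\Big(\sum_{k\le l}a_{\tau,k}-\sum_j\sum_{k\le l_j}a^j_{\tau,k}\Big)+O(1).\]
Every term on the right is non-negative, by (E1) and dominance. So a bound on the slope bounds all of them. Each bracket is either $0$ or at least $a_{\tau,l}-a_{\tau,l+1}$, so it vanishes when that difference is large.

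Thus the assignment of positions to blocks by the shuffle agrees with the assignment by the weights, except possibly at positions adjacent to a gap which is not large. For even $n$ the two middle weights belong to the same block, so in $(a)$ the agreement is complete. In $(b)$ it holds for the blocks without a marked weight. This matches the representations on the two sides of each formula.

It remains to compare multiplicities. We have
\[v_p\big((\delta_{v,l}/\delta_{v,l+1})(p)\big)=-\sum_{\tau\mid v}(a_{\tau,l}-a_{\tau,l+1})+O(1).\]
So a character lying between two large gaps has ratio different from $1$ and $|\cdot|^{\pm1}$ with every other character. It can be deleted, together with its dual, without changing $Y^\iota$ in \eqref{euler}. Hence $e$ is multiplicative in these decompositions.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{limit}
There are non-negative functions $\m,\m^0$ on good points with the following properties.
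\begin{itemize}
\item[$(a)$] On their supports $v_p(\chi_y)\ge0$ on $T^+$, and there are finitely many points of given weight and bounded slope. Every point in the support of $\m^0$ lies on $\E$, and is a limit of cuspidal classical points whose gaps tend to infinity.
\item[$(b)$] Let $y$ be good of weight $a$, and let $b_j\to a$ be any sequence in $\mathcal A$. Then $\m^0(y)>0$ if and only if $y$ is a limit of points $y_j$ of weight $b_j$ with $\m^0(y_j)>0$.
\item[$(c)$] $1+\frac12\m=\exp(\frac12\m^0)$.
\item[$(d)$] If $y$ is good of dominant weight, then $c(y)=\sum_{w\in W}\eps(w)\,\m(wy)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $a_j\to a$, with all gaps tending to infinity. By (E2), the cuspidal classical points of weight $a_j$ and slope $\le h$ are bounded in number. They lie in a compact subset of $\E(L)$ for a single finite extension $L/\Q_p$. After passing to a subsequence, they converge with constant multiplicities, for every $h$. We may assume the same in the smaller ranks.

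So $c^0$ has a limit $\m^0$ in weight $a$. By Lemma \ref{blocks}$(a)$, $c$ has a limit $\m$, and $(a)$ and $(c)$ hold. In \eqref{TF}, points of large slope contribute uniformly small terms by (E1). The terms with $w\ne1$ tend to $0$ by \eqref{gap}. Therefore
\begin{equation}\label{dagger}
\sum_{y=(\phi,\delta,a)}\m(y)\,\phi(H_af)\,\chi_y(t't_0^N)=I^\dagger(a,f,t't_0^N)\qquad(N\gg0).
\end{equation}

These identities determine $\m$ on good points. Indeed, multiply by $X^N$ and sum over large $N$. The result is meromorphic on the $p$-adic line. Its residues give the finite sums $\sum\m(y)\phi(H_af)\chi_y(t')$ over the points with a given value of $\chi_y(t_0)$. Linear independence of characters then gives each $\m(y)\phi(H_a)$. So $\m$ does not depend on the sequence or the subsequence. By $(c)$ and induction, neither does $\m^0$.

Substitute \eqref{dagger} into \eqref{TF}, and use $\chi_y=[a-wa]\chi_{wy}$. The same uniqueness argument gives $(d)$.

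For $(b)$, let $U$ be a small open and closed neighbourhood of $y$, consisting of good points of constant slope. As the limit is independent of the sequence, there is an integer $A$ with the following property. If $b\equiv a\pmod A$ and all gaps of $b$ exceed $A$, then the sum of $c^0$ over the points of $U$ of weight $b$ is $\m^0(y)$. Let such $b$ tend to any $b'\equiv a\pmod A$. We find that the sum of $\m^0$ over the points of $U$ of weight $b'$ is also $\m^0(y)$. This proves $(b)$.
\end{proof}

\subsection{Multiplicities near a wall}
For $s=s_{\tau,i}$, put $Q_s(y)=\sum\m^0(y_1)\m^0(y_2)$, summed over the decompositions which put the marked position $i$ in $y_1$ and the marked position $i+1$ in $y_2$.

\begin{prop}\label{wall}
Let $y$ be good of dominant weight.
\begin{itemize}
\item[$(a)$] If all gaps are large, then $c(y)=\m(y)$ and $c^0(y)=\m^0(y)$.
\item[$(b)$] In the even orthogonal case, if the gaps $(\tau,i)$ with $i<m$ are large, then $c^0(y)=\sum_{J\subset\Sigma}\m^0(\sigma_Jy)$.
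\item[$(c)$] If $s=s_{\tau,i}$ has $\eps(s)=-1$ and all gaps except $(\tau,i)$ are large, then
\[\m^0(y)\ge\m^0(sy)+Q_s(sy).\]
\end{itemize}
\end{prop}

\begin{proof}
If $w$ involves the reflection in a large gap, $wy$ has negative slope by \eqref{gap}. So it does not contribute to Proposition \ref{limit}$(d)$.

In $(a)$ this gives $c=\m$. Then $c^0=\m^0$ follows by induction from Lemma \ref{blocks}$(a)$ and Proposition \ref{limit}$(c)$.

In $(b)$ it gives $c(y)=\sum_J\m(\sigma_Jy)$. In a decomposition of $y$, $\sigma_\tau$ acts on the block containing position $m$. Every other block has a large last gap at $\tau$. So the operator $f\mapsto\sum_Jf\circ\sigma_J$ is multiplicative on the products concerned, and the same induction applies.

In $(c)$ it gives $c(y)=\m(y)-\m(sy)$. Put $\m'=\m^0+\frac12Q_s$. Collecting the unmarked blocks in Proposition \ref{limit}$(c)$, we get
\[\m(y)=\m'(y)+\tfrac12\sum\nolimits'\m'(y_1)\m(y_2).\]
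The same holds for $sy$, with $sy_1$ in place of $y_1$. All gaps of $y_2$ are large, so $\m(y_2)=c(y_2)$. Comparison with Lemma \ref{blocks}$(b)$ gives, by induction on the rank,
\begin{equation}\label{core}
c'(y)=\m^0(y)-\m^0(sy)+\tfrac12\big(Q_s(y)-Q_s(sy)\big).
\end{equation}
It now suffices to show that $c'(y)\ge\frac12(Q_s(y)+Q_s(sy))$.

Suppose $i<m$. In every term of $Q_s(y)$ or $Q_s(sy)$, both blocks have large gaps. By $(a)$, a non-zero term equals $1$ and gives a representation $\Pi=\pi_1\boxplus\pi_2$ counted by $c'(y)$. Since $\phi$ determines $\Pi$, each sum has at most one non-zero term. Both sums can be non-zero only if $\delta_{v,i}=\delta_{v,i+1}$. In that case $Y^\iota=\mathbb P^1$, so $e(\Pi_v,\delta_v)=2$. The inequality follows.

Suppose $i=m$. If $n$ is even, $Q_s=0$. If $n$ is odd, the block $y_1$ containing position $m$ is even orthogonal. By $(a)$ and $(b)$,
\[Q_s(y)+Q_s(sy)=\sum c^0(y_1)c^0(y_2).\]
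There is again at most one non-zero term, and it gives a $\Pi$ counted by $c'(y)$. The term equals $1$ unless $\delta_{v,m}=\delta_{v,m+2}$, when it equals $2$. In the latter case $Y^\iota$ is a pair of points or a conic, so $e(\Pi_v,\delta_v)=2$ as well.
\end{proof}

\section{TWISTED FAMILIES}

\subsection{Companion points}
In the even orthogonal case, let $\delta^*$ be obtained from $\delta$ by exchanging $\delta_m$ and $\delta_{m+1}$, and put $y^*=(\phi,\delta^*,\sigma_\Sigma a)$. Up to a fixed character, $\chi_{y^*}$ is $\chi_y$ composed with this exchange. So $y\mapsto y^*$ is continuous.

\begin{prop}\label{up}
Let $y=(\phi,\delta,a)$ be good.
\begin{itemize}
\item[$(a)$] Let $s$ be a simple reflection with $\eps(s)=-1$ whose gap at $y$ is positive. If $\m^0(sy)>0$ or $Q_s(sy)>0$, then $\m^0(y)>0$.
\item[$(b)$] In the even orthogonal case, $\m^0(y)>0$ implies $\m^0(y^*)>0$.
\item[$(c)$] If $a$ is dominant and $\m^0(wy)>0$, then $\m^0(\sigma_Jy)>0$. In the even orthogonal case, $J$ is the set of $\tau$ at which $w$ has an odd number of sign changes. Otherwise $J=\emptyset$.
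\end{itemize}
\end{prop}

\begin{proof}
$(a)$ Choose $b_j\to a$ with the gap of $s$ constant and all other gaps tending to infinity. Apply Proposition \ref{limit}$(b)$ to $sy$, or to its two blocks. We get points $sy_j\to sy$ of weight $sb_j$ with $\m^0(sy_j)+Q_s(sy_j)>0$. As $b_j-sb_j$ is constant, $y_j\to y$. Proposition \ref{wall}$(c)$ gives $\m^0(y_j)>0$, and hence $\m^0(y)>0$.

$(b)$ Write $\sigma=\sigma_\Sigma$. Choose dominant $b_j\to\sigma a$, with the last gaps tending to infinity and the other gaps growing much faster. Choose $y_j\to y$ of weight $\sigma b_j$ with $\m^0(y_j)>0$. The slope of $\sigma y_j$ is bounded in terms of the last gaps alone. So $c^0(\sigma y_j)>0$ by Proposition \ref{wall}$(b)$.

The characters in $\delta_j$ have widely separated valuations. The representation at $p$ is therefore an irreducible principal series, and $\delta_j^*$ is also a refinement. Thus $c^0(y_j^*)>0$. Since $y_j^*\to y^*$, Propositions \ref{wall}$(a)$ and \ref{limit}$(b)$ give $\m^0(y^*)>0$.

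$(c)$ If $\eps_0=-1$, apply $(a)$ along a reduced word for $w$. If $\eps_0=1$, the statement of $(a)$ for $\m^0$ also holds for the reflection $\sigma_\tau s_{\tau,m-1}\sigma_\tau$, with gap $a_{\tau,m-1}+a_{\tau,m}$. To see this, apply $(b)$, then $(a)$, then $(b)$. We thus have it for all simple reflections of type $D_m$, and can move $wa$ to the chamber which is dominant for $D_m$. The resulting weight is $\sigma_Ja$.
\end{proof}

\begin{prop}\label{exists}
There is $w\in W$ with $\m^0(wx)>0$.
\end{prop}

\begin{proof}
We work with good points whose weights are $W$-conjugate to dominant ones. Put $\Alt f(y)=\sum_w\eps(w)f(wy)$. In this proof the character $\eps$ in every rank is the one defined by the sign $\eps_0$ of $\pi$.

Call $f$ \emph{automorphic} if $\Alt f$ is supported on points whose $\phi$ comes from an isobaric automorphic representation. Summing first over the Weyl groups of the blocks shows that a product of two automorphic functions of positive rank is automorphic. It also shows that $\Alt$ of such a product vanishes at $x$, because $\pi$ is cuspidal \cite{JS}.

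Suppose $n$ is even. Then $\m$ is automorphic by Proposition \ref{limit}$(d)$. By Proposition \ref{limit}$(c)$ and induction, so is $\m^0$, and
\[\Alt\m^0(x)=\Alt\m(x)=c(x)>0.\]

Suppose $n$ is odd, and separate odd and even ranks by subscripts. Let $f^\natural$ be $f$ multiplied by the sign of $\prod_\tau\prod_{i\le m}a_{\tau,i}$. This operation respects products. It converts the alternating sum for $\eps_0=-1$ into the one for $\eps_0=1$. So $\m_{ev}^\natural$ is automorphic.

Let $\m^-=\frac12(\m^0_{ev}-\m^{0\,\natural}_{ev})$. This is the restriction of $\m^0_{ev}$ to weights with negative product. Proposition \ref{limit}$(c)$ gives
\[\m_{odd}=\mathfrak n\,\big(1+\tfrac12\m_{ev}^\natural\big),\qquad\text{where}\quad\mathfrak n=\m^0_{odd}\exp(\m^-).\]
By induction $\mathfrak n$ is automorphic and $\Alt\mathfrak n(x)=c(x)>0$. Hence some companion of $x$ decomposes as $y_0\boxplus y_1\boxplus\dots\boxplus y_k$, with $y_0$ of odd rank, $\m^0(y_0)>0$, and $\m^-(y_j)>0$ for $j\ge1$. Take $k$ minimal. We must show that $k=0$.

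Suppose $k\ge1$. By Proposition \ref{up}$(c)$ we may assume that $y_0$ has dominant weight, and that the last of the first half of the entries of the weight of $y_1$ is negative at some $\tau$. Let $i$ be the position of this entry in $z=y_0\boxplus y_1$. Position $i+1$ belongs to $y_0$, so its entry is non-negative. For $s=s_{\tau,i}$, the gap of $sz$ is therefore positive, and $Q_s(z)>0$. Proposition \ref{up}$(a)$ gives $\m^0(sz)>0$. Replacing $y_0\boxplus y_1$ by $sz$ lowers $k$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{exists} and \ref{up}$(c)$, we have $\m^0(\sigma_Jx)>0$ for some $J\subset\Sigma$. Outside the even orthogonal case $J=\emptyset$. We construct a family of dimension $md-\#J$.

Let $a$ be the weight of $x$. For $A\ge1$, let $\mathcal B_A$ be the set of $b\equiv a\pmod{A!}$ such that $b_{\tau,m}=a_{\tau,m}$ for $\tau\in J$ and all gaps other than these $(\tau,m)$ exceed $A$. Choose an affinoid neighbourhood $\mathfrak U$ of $\sigma_Jx$ in $\E$, finite over a small ball in weight space, such that $\sigma_Jx$ is the only point above its weight.

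For large $A$ and each $b\in\mathcal B_A$, Proposition \ref{limit}$(b)$ gives a point $y$ of weight $b$ with $\sigma_Jy\in\mathfrak U$ and $\m^0(\sigma_Jy)>0$. The characters $\chi_y$ and $\chi_{\sigma_Jy}$ differ by the fixed character $[a-\sigma_Ja]$. So $y$ has bounded slope, and $c^0(y)>0$ by Proposition \ref{wall}$(a)$ or $(b)$.

Let $Z_A$ be the Zariski closure in $\mathfrak U$ of all these points $\sigma_Jy$. Their weights are Zariski dense in a polydisc of dimension $md-\#J$, so $Z_A$ maps onto that polydisc. The decreasing sequence $Z_A$ stabilizes. Choose an irreducible component $Z$ of its limit which maps onto the polydisc. Then $Z$ contains $\sigma_Jx$, and the points above are Zariski dense in $Z$ for every $A$. They approach $\sigma_Jx$ as $A\to\infty$. Multiplying the character of $T(F_p)$ on $Z$ by $[a-\sigma_Ja]$ gives the required family through $x$. If $J=\emptyset$, it lies in $\E$.

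Finally let $F=\Q$ and $J\ne\emptyset$. It suffices to show that the points $y$ above lie on $\E$, since the construction can then be made in a neighbourhood of their limit $x$. Let $\lambda$ be the highest weight attached to $y$, and put $i_0=\lfloor n^2/4\rfloor$. Localize the cohomology of the locally analytic BGG resolution \cite[\S3.3]{U} at $y$. By \eqref{gap} only two terms survive, and we get an exact sequence
\[H^{i_0-1}(\mathbb V_\lambda^\vee)_y\to H^{i_0}(\mathcal D_{\sigma_J\cdot\lambda})_{\sigma_Jy}\to H^{i_0}(\mathcal D_\lambda)_y ,\]
where $\mathcal D_\lambda$ is the distribution module. Only cuspidal cohomology contributes to the first group \cite{Fr,JS}. It begins in degree $i_0$, so the first group is zero. The second group is non-zero by semicontinuity, because $\sigma_Jy$ is a limit of cuspidal points of non-critical slope. Hence the third group is non-zero and $y\in\E$. \qed

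\section{THE EVEN ORTHOGONAL CASE}

\subsection{The parity of a refinement}
Let $\eps_0=1$, and let $y=(\phi,\delta,a)$ come from a cuspidal representation with regular self-dual refinement. Its Galois representation $\rho_y$ takes values in $GO_n$, with a fixed multiplier. It is de Rham and satisfies local-global compatibility at each $v\mid p$ \cite{BCsign,BLGGT,Ca}.

So $\delta_v$ defines a flag in the Weil--Deligne representation, and hence a triangulation $(\mathcal F_i)$ of $D_{rig}(\rho_{y,v})$ \cite[\S2.4]{BC}. By regularity the flag is unique. It is therefore isotropic, and the triangulation is strict in the sense of \cite[\S6.3]{KPX}.

Let $w_y\in W$ be the position of these flags relative to the Hodge flags, with $w_y=1$ for transverse flags. Up to fixed normalizations, the parameter of the triangulation is $\chi_{w_yy}$, and its Sen weights are the entries of $w_ya$. Weak admissibility says that $w_yy$ has non-negative slope. Put
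\[\mathrm{Pf}_\tau(y)=\prod_{i\le m}(w_ya)_{\tau,i}.\]
The number of negative factors is the dimension of the intersection of the two Lagrangians. So $\tau$ is odd for $y$ exactly when $\mathrm{Pf}_\tau(y)<0$.

\begin{lem}\label{pf}
Suppose that $x$ has regular refinement. Let $y_j=(\phi_j,\delta_j,a_j)$ be refined self-dual cuspidal points, unramified outside $S$ and defined over one finite extension of $\Q_p$. Suppose their eigensystems converge to that of a companion of $x$. Then $\delta_j$ is regular for large $j$, the differences $a_j-w_{y_j}a_j$ are bounded, and $\mathrm{Pf}_\tau(y_j)\to\mathrm{Pf}_\tau(x)$ $p$-adically.
\end{lem}

\begin{proof}
Suppose that two given characters of $\delta_{j,v}$ coincide for infinitely many $j$. The slope bound then bounds the differences of the corresponding weights. Along a subsequence these are constant, and in the limit two characters of $\delta_v$ coincide. So $\delta_j$ is regular for large $j$.

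The slope of $y_j$ is bounded and that of $w_{y_j}y_j$ is non-negative, so $a_j-w_{y_j}a_j$ is bounded. For the last assertion we may pass to subsequences, so we assume this difference is constant. The parameters of the triangulations then converge, and their limit differs from the parameter of $x$ by an algebraic character.

After conjugation, the $\rho_{y_j}$ take values in a single compact subgroup of $GO_n(L)$, for some finite extension $L/\Q_p$. They are unramified outside $S$, so a subsequence converges uniformly. The limit has semisimplification $\rho_\pi$. This semisimplification is a limit of $GO_n$-conjugates of the limit. After conjugating again and taking a diagonal subsequence, we may assume $\rho_{y_j}\to\rho_\pi$.

Restrict to the place $v$ below $\tau$. Consider the Zariski closure of the sequence in an affinoid neighbourhood of its limit, inside the product of the framed local deformation space and the space of parameters. Let $\mathfrak Y$ be an irreducible component containing infinitely many terms, and hence the limit.

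Since the flags are isotropic, the representation on $\mathfrak Y$ takes values in $GSO_n$. Its $m$-th exterior power therefore splits as $\Lambda_+\oplus\Lambda_-$. We may assume that $\wedge^m\mathcal F_m\subset D_{rig}(\Lambda_+)$ at a Zariski dense set of terms of the sequence.

By \cite[Corollary 6.3.10]{KPX}, on a proper birational modification of $\mathfrak Y$ the triangulations extend to a filtration by coherent $(\varphi,\Gamma)$-submodules. After inverting Fontaine's element $t$, this is a flag with the given parameters. The map from $\wedge^m\mathcal F_m[1/t]$ to $D_{rig}(\Lambda_-)[1/t]$ vanishes on a dense set, so it vanishes. At a point above the limit, the flag is that of $x$, by uniqueness. Thus $\wedge^m\mathcal F_m\subset D_{rig}(\Lambda_+)$ at $x$ as well.

Consider any isotropic triangulation with this property, and let $b_1,\dots,b_m$ be the centred Sen weights of $\mathcal F_m$ at $\tau$. The characters of $\Lambda_+$ and $\Lambda_-$ differ by $\prod_i(e^{b_i}-e^{-b_i})$. So the traces of the $m$-th power of the Sen operator on $\Lambda_+$ and on $\Lambda_-$ differ by $2^mm!\prod b_i$. This difference is an analytic function on $\mathfrak Y$, and the lemma follows.
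\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $a$ be the weight of $x$, and let $J$ be as in \S6.2. The point $\sigma_Jx$ is a limit of cuspidal classical points $y_j$ whose gaps tend to infinity. Lemma \ref{pf} gives $w_{y_j}=1$ for large $j$, and then
\[\mathrm{Pf}_\tau(x)=\prod_{i\le m}(\sigma_Ja)_{\tau,i}.\]
So $J$ is the set of odd $\tau$, and \S6.2 gives a family of the stated dimension.

Conversely, let $Z$ be any self-dual classical family through $x$, and let $y_j\to x$ be classical points of $Z$, of weights $a_j$. They are defined over one finite extension, since $Z$ is finite over weight space. We have $\mathrm{Pf}_\tau(y_j)=\pm\prod_ia_{j,\tau,i}$, and this product tends $p$-adically to $\prod_ia_{\tau,i}\ne0$. By Lemma \ref{pf}, each $\tau\in J$ is therefore odd for $y_j$ when $j$ is large.

For such $\tau$, the element $w_{y_j}$ has at least one sign change. Hence
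\[\sum_{i\le m}(a_j-w_{y_j}a_j)_{\tau,i}\ge2a_{j,\tau,m}.\]
The left side is bounded. So $a_{j,\tau,m}$ is bounded, and it equals its $p$-adic limit $a_{\tau,m}$ for large $j$.

It follows that all classical points in some neighbourhood of $x$ have the same coordinates $a_{\tau,m}$ for $\tau\in J$. These points are Zariski dense in $Z$, and $Z$ is finite over weight space. Therefore $\dim Z\le md-\#J$. \qed

\begin{thebibliography}{99}
\bibitem{A} J. Arthur, \emph{The invariant trace formula II. Global theory}, J. Amer. Math. Soc. 1 (1988).
\bibitem{A2} J. Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke operators}, Invent. Math. 97 (1989).
\bibitem{APS} A. Ash, D. Pollack, G. Stevens, \emph{Rigidity of $p$-adic cohomology classes of congruence subgroups of $GL(n,\Z)$}, Proc. London Math. Soc. 96 (2008).
\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).
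\bibitem{BDGJW} D. Barrera Salazar, M. Dimitrov, A. Graham, A. Jorza, C. Williams, \emph{On the $GL(2n)$ eigenvariety: branching laws, Shalika families and $p$-adic $L$-functions}, arXiv:2211.08126.
\bibitem{BGW} D. Barrera Salazar, A. Graham, C. Williams, \emph{On $p$-refined Friedberg--Jacquet integrals and the classical symplectic locus in the $GL_{2n}$ eigenvariety}, arXiv:2308.02649.
\bibitem{Be} J. Bella\"iche, \emph{Nonsmooth classical points on eigenvarieties}, Duke Math. J. 145 (2008).
\bibitem{BC} J. Bella\"iche, G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem{BCsign} J. Bella\"iche, G. Chenevier, \emph{The sign of Galois representations attached to automorphic forms for unitary groups}, Compos. Math. 147 (2011).
\bibitem{Bo} A. Bouaziz, \emph{Sur les caract\`eres des groupes de Lie r\'eductifs non connexes}, J. Funct. Anal. 70 (1987).
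\bibitem{BHS} C. Breuil, E. Hellmann, B. Schraen, \emph{Smoothness and classicality on eigenvarieties}, Invent. Math. 209 (2017).
\bibitem{BK} C. Bushnell, P. Kutzko, \emph{Semisimple types in $GL_n$}, Compos. Math. 119 (1999).
\bibitem{Ca} A. Caraiani, \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).
\bibitem{CC} G. Chenevier, L. Clozel, \emph{Corps de nombres peu ramifi\'es et formes automorphes autoduales}, J. Amer. Math. Soc. 22 (2009).
\bibitem{Cl} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem{DLP} C. De Concini, G. Lusztig, C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988).
\bibitem{DM} P. Delorme, P. Mezo, \emph{A twisted invariant Paley--Wiener theorem for real reductive groups}, Duke Math. J. 144 (2008).
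\bibitem{Fr} J. Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem{H} D. Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. 730 (2017).
\bibitem{HL} G. Henniart, B. Lemaire, \emph{La transform\'ee de Fourier pour les espaces tordus sur un groupe r\'eductif $\mathfrak p$-adique}, in Ast\'erisque 386 (2017); arXiv:1309.2500.
\bibitem{JS} H. Jacquet, J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).
\bibitem{JN} C. Johansson, J. Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory 13 (2019).
\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).
\bibitem{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
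\bibitem{Ko} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978).
\bibitem{LV} E. Lindenstrauss, A. Venkatesh, \emph{Existence and Weyl's law for spherical cusp forms}, Geom. Funct. Anal. 17 (2007).
\bibitem{MWres} C. M\oe glin, J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem{MW} C. M\oe glin, J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, Birkh\"auser, 2016.
\bibitem{P} S. Patrikis, \emph{On the sign of regular algebraic polarizable automorphic representations}, Math. Ann. 362 (2015).
\bibitem{T} O. Ta\"ibi, \emph{Eigenvarieties for classical groups and complex conjugations in Galois representations}, Math. Res. Lett. 23 (2016).
\bibitem{U} E. Urban, \emph{Eigenvarieties for reductive groups}, Ann. of Math. 174 (2011).
\bibitem{W} J.-L. Waldspurger, \emph{La formule des traces locale tordue}, Chapter 1 of Mem. Amer. Math. Soc. 251, no. 1198 (2018); arXiv:1205.1100.
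\bibitem{X0} Z. Xiang, \emph{A construction of the full eigenvariety of a reductive group}, J. Number Theory 132 (2012).
\bibitem{X} Z. Xiang, \emph{Twisted eigenvarieties and self-dual representations}, Ann. Inst. Fourier 68 (2018); section numbers refer to arXiv:1704.00569.
\end{thebibliography}
\end{document}
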